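\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Weighted composition operators similar to normal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which weighted composition operators $W_{\psi,\phi}f=\psi\,f\circ\phi$ are similar to normal operators. The answer holds on every Hilbert space of analytic functions on the unit disc $\U$ that is a module over $H^\infty(\U)$ and in which zeros can be divided out. No symmetry of the space, formula for its kernel, or boundary regularity of $\psi$ or $\phi$ is assumed. Apart from operators of rank at most one, $\phi$ must be an automorphism, a dilation conjugated by an automorphism, or a parabolic linear fractional map. On the Hardy space and the standard weighted Bergman spaces, the weights that occur are described by a two-sided estimate, and the similarity can always be implemented by a multiplication operator. The same method shows that every quasinormal weighted composition operator on $H^2(\U)$ is normal or a constant multiple of an isometry.
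\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\U$ is the open unit disc, $\phi$ is an analytic selfmap of $\U$, and $\psi$ is analytic on $\U$. When the formula $W_{\psi,\phi}f=\psi\,f\circ\phi$ defines a bounded operator on a Hilbert space of analytic functions, that operator is the weighted composition operator with inducing map $\phi$ and weight $\psi$. The choice $\psi\equiv1$ gives the composition operator $C_\phi$. The most familiar settings are the spaces $H_\gamma$, $\gamma\ge1$, with reproducing kernels $(1-\bar\beta z)^{-\gamma}$. Here $H_1$ is the Hardy space $H^2(\U)$, and the others are the standard weighted Bergman spaces.

Our starting point is the paper \cite{BN} of Bourdon and Narayan, which followed Cowen and Ko's description of the Hermitian case \cite{CK}. Bourdon and Narayan found the unitary weighted composition operators on $H^2(\U)$ and the normal ones whose inducing map fixes a point of $\U$. They also exhibited normal ones induced by parabolic linear fractional maps. Le \cite{Le} extended this work to the ball, and further results on normality appear in \cite{CJK,FS,FST}. Whether a normal $W_{\psi,\phi}$ must have a linear fractional inducing map is asked in \cite[Section 4]{FST}. These papers rely on the exact form of the inner product, through the reproducing kernel or through Cowen's adjoint formula.

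We ask the broader question of when $W_{\psi,\phi}$ is \emph{similar} to a normal operator, that is, normal for some equivalent inner product. This property makes the spectral theorem available, and it depends only on which functions belong to the space. Adjoint formulas do not help, since the new inner product is unknown. Two neighboring questions have been settled for $C_\phi$ on $H^2(\U)$: similarity to a contraction, by Jaoua \cite{Ja}, and similarity to an isometry, by Bayart \cite{Ba}.

We answer the question on all \emph{admissible} spaces, meaning those that are stable under multiplication by bounded analytic functions and under division by $z-\beta$ at a zero $\beta$. These include Bergman spaces with arbitrary nonradial continuous weights. Sections~\ref{SAut}, \ref{SInt} and \ref{SBdy} give necessary and sufficient conditions when $\phi$ is an automorphism, when it fixes a point of $\U$, and when its Denjoy-Wolff point is on $\partial\U$. Together, Theorems~\ref{TAut}, \ref{TInt} and \ref{TBdy} show that the list of possible inducing maps is the same for every space:
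\begin{quotation}
If $\psi\not\equiv0$, $\phi$ is nonconstant, and $W_{\psi,\phi}$ is similar to a normal operator on some admissible space, then $\phi$ is an automorphism of $\U$, or is conjugate by an automorphism to a dilation $z\mapsto\delta z$, or is a parabolic linear fractional map.
\end{quotation}
For a nonautomorphism the theorems also determine the space: up to a zero-free factor and an equivalent norm, it is invariant under a group of rotations or of translations. In Section~\ref{SHB} we make the answer explicit on $H_\gamma$ (Theorem~\ref{THB}).

The proofs rest on the observation that the spectral subspaces of $|W_{\psi,\phi}|$ belonging to intervals $[0,r]$ are invariant under multiplication by $H^\infty(\U)$. In the main case, that of a boundary Denjoy-Wolff point, the rate at which these subspaces shrink as $r\to0$ defines a function $u$ on $\U$ with $u\circ\phi=u+1$. We prove that $u$ is harmonic, and then that it is a multiple of a Poisson kernel.

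In the last section we apply the same observation to quasinormal operators, which were studied for linear fractional $\phi$ in \cite{FST}. For arbitrary $\psi$ and $\phi$, a quasinormal $W_{\psi,\phi}$ on $H^2(\U)$ is normal or a multiple of an isometry (Theorem~\ref{TQ}).

\section{Preliminaries}

This section fixes the class of spaces and records the consequences of normality that all the cases share.

\subsection{Admissible spaces}
A nonzero Hilbert space $\cH$ of analytic functions on $\U$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] evaluation at each point of $\U$ is a bounded functional;
\item[(A2)] $qf\in\cH$ whenever $q\in H^\infty(\U)$ and $f\in\cH$;
\item[(A3)] $f/(z-\beta)\in\cH$ whenever $f\in\cH$, $\beta\in\U$, and $f(\beta)=0$.
\end{itemize}
Axioms of this kind are familiar from Richter's work \cite{Ri}. They hold for $H_\gamma$, $\gamma\ge1$, and for every nonzero Bergman space defined by a positive continuous weight on $\U$. From now on $\cH$ is admissible.

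Let $K_\beta$ be the reproducing kernel at $\beta$. Its norm is locally bounded in $\beta$. The kernels span $\cH$, so a bounded sequence that converges pointwise converges weakly. Writing $M_q$ for multiplication by $q$, the closed graph theorem gives a constant $A$ with
\[
\|M_q\|\le A\|q\|_\infty\qquad(q\in H^\infty(\U)).
\]
Dividing out the zeros of a nonzero function shows that $K_\beta\ne0$. Also $(z-\beta)\cH=K_\beta^\perp$, so $M_z-\beta$ is bounded below and
\begin{equation}\label{EKer}
\ker(M_z-\beta)^*=\C K_\beta .
\end{equation}
In particular, kernels at distinct points are linearly independent.

If $\theta$ is an automorphism of $\U$, then $\{f\circ\theta:f\in\cH\}$ is admissible, and $W_{\psi,\phi}$ is carried to the operator $W_{\psi\circ\theta,\,\theta^{-1}\circ\phi\circ\theta}$ on it. We use this change of variable freely.

\subsection{Iterates}
We abbreviate $W_{\psi,\phi}$ to $W$ and always assume that it is bounded. Let $\phi^{[n]}$ be the $n$-th iterate of $\phi$, and put $\psi_n=\prod_{j=0}^{n-1}\psi\circ\phi^{[j]}$. Then $W^n=W_{\psi_n,\phi^{[n]}}$, and
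\begin{equation}\label{EBasic}
W^{*n}K_\beta=\overline{\psi_n(\beta)}\,K_{\phi^{[n]}(\beta)},\qquad
W^nM_q=M_{q\circ\phi^{[n]}}W^n .
\end{equation}
If $\phi$ has no fixed point in $\U$, its iterates converge locally uniformly to its Denjoy-Wolff point $\omega\in\partial\U$ (see \cite{CM}). We write $\alpha_p(z)=(p-z)/(1-\bar pz)$, and $\Pi$ for the right halfplane.

If $\phi\equiv p$, then $Wf=f(p)\psi$, and $W$ is similar to a normal operator exactly when $\psi(p)\neq0$ or $\psi\equiv0$. We set this case aside and call $W$ \emph{nondegenerate} if $\psi\not\equiv0$ and $\phi$ is nonconstant. A nondegenerate $W$ is injective, by the open mapping theorem.

\subsection{Changing the inner product}
Admissibility survives passage to an equivalent inner product. In proving necessary conditions, we may therefore assume that $W$ is normal. For sufficiency we use Sz.-Nagy's theorem \cite{SN}: a uniformly bounded group of Hilbert space operators indexed by $\Z$ or $\R$ is unitary for some equivalent inner product.

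\subsection{Division by outer functions}
A \emph{submodule} is a closed subspace of $\cH$ invariant under $M_q$ for all $q\in H^\infty(\U)$.

\begin{lemma}\label{LOuter}
Let $F$ be a bounded outer function. If $f\in\cH$ and $Ff$ lies in a submodule $\cM$, then $f\in\cM$. In particular, $F\cH$ is dense in $\cH$. This applies to $F=\phi-\beta$ whenever $\phi$ is univalent and $\beta\notin\phi(\U)$.
\end{lemma}

\begin{proof}
Let $q_k$ be the outer function with boundary modulus $\min(k,1/|F|)$ and $q_k(0)F(0)>0$. Then $|q_kF|\le1$ and $q_kF\to1$ pointwise. Hence $q_kFf\to f$ weakly, and $f\in\cM$. For density, take $\cM$ to be the closure of $F\cH$. Finally, a univalent function has no singular inner factor \cite[Theorem 3.17]{Du}, so a zero-free one is outer.
\end{proof}

\subsection{Two consequences of normality}
Recall that $W$ is \emph{quasinormal} if it commutes with $W^*W$. We write $E$ for the spectral measure of $|W|=(W^*W)^{1/2}$.

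\begin{lemma}\label{LSub}
If $W$ is quasinormal, in particular if it is normal, then for every $r>0$
\[
\ran E([0,r])=\{f\in\cH:\|W^nf\|=O(r^n)\},
\]
and this subspace is a submodule.
\end{lemma}

\begin{proof}
Since $W^{*n}W^n=|W|^{2n}$, we have $\|W^nf\|^2=\int\lambda^{2n}\,d\langle E(\lambda)f,f\rangle$, which gives the equality. By \eqref{EBasic}, $\|W^n(qf)\|\le A\|q\|_\infty\|W^nf\|$, which gives the invariance.
\end{proof}

The first assertion of the next lemma is proved for $H^2(\U)$ in \cite[Section 2]{BN}, by the same argument.

\begin{lemma}\label{LRange}
Let $W$ be normal and nondegenerate. Then $\psi$ has no zeros and $\phi$ is univalent. Moreover, for $n\ge1$,
\[
K_\beta\in\ran W^{*n}\quad\text{if and only if}\quad\beta\in\phi^{[n]}(\U).
\]
\end{lemma}

\begin{proof}
We have $\ker W^*=\ker W=\{0\}$. Since kernels at distinct points are independent, \eqref{EBasic} shows that $\psi$ has no zeros and that $\phi$ is injective. It also shows that $K_\beta\in\ran W^{*n}$ when $\beta\in\phi^{[n]}(\U)$.

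Conversely, suppose $K_\beta=W^{*n}x$ and $\beta\notin\phi^{[n]}(\U)$. For every $f\in\cH$,
\[
\langle(\phi^{[n]}-\beta)W^nf,x\rangle=\langle W^n((z-\beta)f),x\rangle=\langle(z-\beta)f,K_\beta\rangle=0 .
\]
The range of $W^n$ is dense, and by Lemma~\ref{LOuter} so is $(\phi^{[n]}-\beta)\cH$. Thus $x=0$, contradicting $K_\beta\ne0$.
\end{proof}

\section{Automorphic inducing maps}\label{SAut}

When $\phi$ is an automorphism, the second identity in \eqref{EBasic} can be read in both directions. This forces the spectrum onto a circle.

\begin{theorem}\label{TAut}
Let $\phi$ be an automorphism and $\psi\not\equiv0$. Then $W$ is similar to a normal operator on $\cH$ if and only if it is invertible and $\sup_{n\in\Z}\|(W/c)^n\|<\infty$ for some $c>0$.
\end{theorem}

\begin{proof}
Sufficiency is Sz.-Nagy's theorem. Suppose $W$ is normal, and let $P=E([0,r])$ with $r>0$. For $q\in H^\infty(\U)$ we have $M_qW^n=W^nM_{q\circ\phi^{[-n]}}$. Taking adjoints and using normality,
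\[
\|W^nM_q^*f\|=\|W^{*n}M_q^*f\|\le A\|q\|_\infty\|W^{*n}f\|=A\|q\|_\infty\|W^nf\| .
\]
By Lemma~\ref{LSub}, $\ran P$ is invariant under both $M_z$ and $M_z^*$, so $P$ commutes with them. By \eqref{EKer}, each $K_\beta$ then lies in $\ran P$ or in $\ker P$. Consequently $f_1f_2\equiv0$ whenever $f_1\in\ran P$ and $f_2\in\ker P$, and therefore $P$ is $0$ or $I$. As $r$ was arbitrary, $|W|=cI$ for some $c>0$, and $W/c$ is unitary.
\end{proof}

\section{Inducing maps that fix a point of $\U$}\label{SInt}

For the usual norm of $H^2(\U)$, the argument of \cite[Section 4]{BN} begins by noting that $K_p$ is an eigenvector of both $W$ and $W^*$. We extend that step to a whole basis and then use Lemma~\ref{LRange} to identify the image of the Koenigs function.

\begin{theorem}\label{TInt}
Let $W$ be nondegenerate, and suppose $\phi$ fixes $p\in\U$ and is not an automorphism. Then $W$ is similar to a normal operator on $\cH$ if and only if
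\[
\phi=\alpha_p\circ(\delta\alpha_p)\quad\text{and}\quad\psi=\psi(p)\frac{g}{g\circ\phi},
\]
where $0<|\delta|<1$ and $g$ is a zero-free member of $\cH$ such that the functions $g\alpha_p^n/\|g\alpha_p^n\|$, $n\ge0$, form a Riesz basis of $\cH$. In that case the spectrum of $W$ is $\{0\}\cup\{\psi(p)\delta^n:n\ge0\}$.
\end{theorem}

\begin{proof}
If the conditions hold, then $W(g\alpha_p^n)=\psi(p)\delta^ng\alpha_p^n$. So $W$ is diagonal in a Riesz basis, which gives sufficiency and the spectrum.

For necessity, assume $W$ is normal and $p=0$. By Lemma~\ref{LRange}, $\phi$ is univalent, so $\delta=\phi'(0)$ satisfies $0<|\delta|<1$. Koenigs' theorem (see \cite{CM}) provides a univalent $\sigma$ on $\U$ with $\sigma(0)=0$ and $\sigma\circ\phi=\delta\sigma$.

The subspace $z^n\cH$ consists of the functions in $\cH$ vanishing to order at least $n$ at $0$. It has codimension $n$ and is invariant under $W$. A finite-dimensional invariant subspace of the normal operator $W^*$ is reducing, so $z^n\cH$ reduces $W$. Unit vectors $e_n\in z^n\cH\ominus z^{n+1}\cH$ therefore form an orthonormal basis of eigenvectors. Comparing coefficients of $z^n$ gives $We_n=\psi(0)\delta^ne_n$.

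Put $g=e_0$. The function $e_n/(g\sigma^n)$ is analytic near $0$ and unchanged by composition with $\phi$, so it is constant. Thus $e_n=c_ng\sigma^n$ on $\U$, with $c_n\neq0$. Since $\cH$ has no common zeros, $g$ has no zeros. The equation $Wg=\psi(0)g$ gives the formula for $\psi$.

Now $K_\beta=\sum_n\overline{e_n(\beta)}\,e_n$, so Lemma~\ref{LRange} says that
\begin{equation}\label{ESeries}
\beta\in\phi^{[m]}(\U)\iff\sum_{n=0}^\infty|c_n|^2\,|\delta^{-m}\sigma(\beta)|^{2n}<\infty .
\end{equation}
This also holds for $m=0$. Let $R$ be the radius of convergence of $\sum|c_n|^2x^{2n}$. Taking $m=0$ shows that the open set $\Omega=\sigma(\U)$ lies in $R\U$. Taking $m=1$ and $\beta\notin\phi(\U)$ shows that $R<\infty$.

Choose $m$ so large that $\delta^mR\U\subseteq\Omega$. By \eqref{ESeries}, every point of this small disc belongs to $\sigma(\phi^{[m]}(\U))=\delta^m\Omega$. Hence $\Omega=R\U$. So $\sigma$ is a constant multiple of $z$, and $\phi(z)=\delta z$. The functions $gz^n$ are then an orthogonal basis, and after normalization they are a Riesz basis for any equivalent norm.
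\end{proof}

\section{Inducing maps with Denjoy-Wolff point on $\partial\U$}\label{SBdy}

Until the statement of Theorem~\ref{TBdy}, we assume that $W$ is normal and nondegenerate, that $\|W\|=1$, and that $\phi$ is not an automorphism and has no fixed point in $\U$. Since $\phi$ is univalent, it is not onto. After a change of variable we may assume $0\notin\phi(\U)$.

For $t\ge0$ let $P_t=E([0,e^{-t}])$ and $\cM_t=\ran P_t$. The projection $P_t$ commutes with $W$ and $W^*$, and $\cM_t$ is a submodule. Define
\[
\kappa_t(\beta)=\|P_tK_\beta\|=\max\{|f(\beta)|:f\in\cM_t,\ \|f\|\le1\},
\]
\[
u_t=-\frac1t\log\kappa_t\quad(t>0),\qquad u=\liminf_{t\to\infty}u_t .
\]
Because $\kappa_t(\beta)\le\|K_\beta\|$, the function $u$ takes values in $[0,\infty]$. From \eqref{EBasic},
\begin{equation}\label{EStar}
|\psi_n(\beta)|\,\kappa_t(\phi^{[n]}(\beta))=\|W^{*n}P_tK_\beta\|\le e^{-nt}\kappa_t(\beta).
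\end{equation}

\begin{lemma}\label{LLevel}
We have $u\circ\phi=u+1$, and for $n\ge1$,
\[
\{u>n\}\subseteq\phi^{[n]}(\U)\subseteq\{u\ge n\}.
\]
\end{lemma}

\begin{proof}
Inequality \eqref{EStar} gives $u\circ\phi^{[n]}\ge u+n$, and with it the second inclusion. Let $D_j=P_j-P_{j+1}$ for integers $j\ge0$. Since $W$ is injective, $\sum_jD_j=I$. The restriction of $W^*$ to $\ran D_j$ has an inverse $Z_j$ of norm at most $e^{j+1}$.

If $u(\beta)>a>n$, then $\|D_jK_\beta\|\le\kappa_j(\beta)=O(e^{-aj})$. So $\sum_jZ_j^nD_jK_\beta$ converges, and $W^{*n}$ maps its sum to $K_\beta$. Lemma~\ref{LRange} gives $\beta\in\phi^{[n]}(\U)$.

Finally, suppose $u(\phi(\beta))>a+1$ with $a>0$. Then
\[
\|D_jK_\beta\|\le e^{j+1}\|D_jW^*K_\beta\|\le e^{j+1}|\psi(\beta)|\,\kappa_j(\phi(\beta))=O(e^{-aj}).
\]
Summing over $j\ge\lfloor t\rfloor$ gives $\kappa_t(\beta)=O(e^{-at})$, so $u(\beta)\ge a$. Hence $u\circ\phi\le u+1$.
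\end{proof}

\begin{lemma}\label{LFinite}
The function $u$ is finite on $\U$. Consequently $\kappa_t(\beta)>0$ for all $t$ and $\beta$.
\end{lemma}

\begin{proof}
Since $0\notin\phi(\U)$, Lemma~\ref{LLevel} gives $u(0)\le1$. Suppose $u(a)=\infty$. Then $u=\infty$ along the orbit of $a$, which tends to $\partial\U$. So there is a point $b$ with $u(b)=\infty$ and $0<|a|<|b|$. Fix $\rho\in(|b|,1)$.

For each $n\geq1$, the connected open set $\phi^{[n]}(\U)$ contains $a$ and $b$ and omits $0$. It therefore contains a compact path $\Gamma_n\subset\rho\U$ meeting every circle $|z|=r$ with $|a|\le r\le|b|$. Let $\eta_n$ be the harmonic measure of $\Gamma_n$ at $0$, relative to $\rho\U\setminus\Gamma_n$. Beurling's projection theorem \cite[Chapter III, Section 9]{GM} says that $\eta_n$ is at least the corresponding harmonic measure $\eta>0$ of the segment $[|a|,|b|]$.

The set $\Gamma_n$ is the image of a compact set under $\phi^{[n]}$, so \eqref{EStar} gives $\kappa_t\le C_ne^{-nt}$ on $\Gamma_n$, with $C_n$ independent of $t$. Also $\kappa_t\le C$ on the closure of $\rho\U$. The two-constants theorem, applied to the functions in the unit ball of $\cM_t$, yields
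\[
\log\kappa_t(0)\le\eta_n(\log C_n-nt)+(1-\eta_n)\log C .
\]
Thus $u(0)\ge n\eta$ for every $n$, a contradiction.

Since $\kappa_t$ decreases with $t$, a zero of some $\kappa_t$ would be a point where $u=\infty$.
\end{proof}

The next step shows that $\log\kappa_t$ is locally within a fixed distance of a harmonic function. Its first part is an index computation of the kind used in \cite{Ri}.

\begin{lemma}\label{LHarnack}
Suppose $t_k\to\infty$ and $(u_{t_k})$ is bounded at some point of $\U$. Then a subsequence of $(u_{t_k})$ converges locally uniformly on $\U$ to a harmonic function.
\end{lemma}

\begin{proof}
We first show that, for all $t$ and $\beta$,
\begin{equation}\label{EDiv}
(z-\beta)\cM_t=\{f\in\cM_t:f(\beta)=0\}.
\end{equation}
Let $f\in\cM_t$ vanish at $0$, and write $f=zf_1$ with $f_1\in\cH$. Then $\phi\,Wf_1=Wf\in\cM_t$. Since $0\notin\phi(\U)$, Lemma~\ref{LOuter} gives $Wf_1\in\cM_t$. So $W(I-P_t)f_1=0$, and $f_1\in\cM_t$. This proves \eqref{EDiv} for $\beta=0$.

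By Lemma~\ref{LFinite}, the right side of \eqref{EDiv} always has codimension one in $\cM_t$. The operators $(M_z-\beta)|_{\cM_t}$, $\beta\in\U$, are bounded below, so by continuity of the semi-Fredholm index their ranges all have the same codimension, namely one. This proves \eqref{EDiv} in general.

Fix $\beta$, and choose $b>0$ with $\|(z-\beta)f\|\ge b\|f\|$ for all $f\in\cH$. Let $\Delta$ be a disc centered at $\beta$, of radius at most $b/2$, whose closure lies in $\U$. Note that $\Delta$ does not depend on $t$. Put $F_t=P_tK_\beta/\kappa_t(\beta)$. By \eqref{EDiv}, the orthogonal complement of this unit vector in $\cM_t$ is $(z-\beta)\cM_t$. So there is an operator $L$ on $\cM_t$, with $\|L\|\le1/b$, such that $f=\langle f,F_t\rangle F_t+(z-\beta)Lf$. Iterating,
\[
f=F_t\sum_{j=0}^{n-1}\langle L^jf,F_t\rangle(z-\beta)^j+(z-\beta)^nL^nf .
\]
On $\Delta$ the last term tends to $0$ pointwise, and the sum has modulus at most $2\|f\|$. Therefore
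\[
|F_t|\le\kappa_t\le2|F_t|\qquad\text{on }\Delta .
\]
In particular, $F_t$ has no zeros in $\Delta$. For $t\ge1$ the functions $-t^{-1}\log|F_t|$ are harmonic on $\Delta$, uniformly bounded below, and within $t^{-1}\log2$ of $u_t$.

By Harnack's inequality, if $(u_{t_k})$ is bounded at one point of such a disc, it is locally uniformly bounded there. Since $\U$ is connected, this holds in every such disc. Normal families and a diagonal argument finish the proof.
\end{proof}

A nonnegative harmonic function $v$ on $\U$ is the Poisson integral of a measure. We write $v_s$ for the Poisson integral of the singular part of that measure.

\begin{proposition}\label{PSing}
The function $u$ is harmonic, and $u=u_s$.
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the set of harmonic functions $v$ that satisfy $v\circ\phi=v+1$ and are locally uniform limits of sequences $(u_{t_k})$ with $t_k\to\infty$. Every such limit satisfies $v\ge u\geq 0$.

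We claim that for each $\beta$ there is $v\in\mathcal V$ with $v(\beta)=u(\beta)$. Choose $t_k\to\infty$ with $u_{t_k}(\phi(\beta))\to u(\phi(\beta))$. By Lemmas~\ref{LFinite} and \ref{LHarnack}, we may assume that $u_{t_k}$ converges locally uniformly to a harmonic function $v\ge u$. By \eqref{EStar}, the harmonic function $v\circ\phi-v-1$ is nonnegative. On the other hand,
\[
v(\phi(\beta))=u(\phi(\beta))=u(\beta)+1\le v(\beta)+1 .
\]
So $v\circ\phi-v-1$ vanishes at $\beta$, hence identically, and $v(\beta)=u(\beta)$. This proves the claim.

Now take any $v\in\mathcal V$, and let $h$ be analytic with $\Re h=v$. Then $h\circ\phi=h+\tau$ for a constant $\tau$ with $\Re\tau=1$. For $t>0$ the function $q=e^{-th}$ is bounded by $1$, and
\[
\|W^n(qf)\|=e^{-nt}\|q\,W^nf\|\le Ae^{-nt}\|f\| .
\]
By Lemma~\ref{LSub}, $q\cH\subseteq\cM_t$. Factor $q$ as a bounded outer function times a singular inner function $S$, so that $|S|=e^{-tv_s}$. By Lemma~\ref{LOuter}, $S\cH\subseteq\cM_t$. Testing with $SK_\beta$ gives
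\[
\kappa_t(\beta)\ge A^{-1}\|K_\beta\|\,e^{-tv_s(\beta)},
\]
and hence $\limsup_{t\to\infty}u_t\le v_s$.

It follows that $\tilde v\le v_s\le v$ for all $v,\tilde v\in\mathcal V$. So $\mathcal V$ has a single member $v$, and $v=v_s$. By the claim, $u=v$.
\end{proof}

\begin{proposition}\label{PLFT}
There is a linear fractional map $h$ of $\U$ onto $\Pi$ such that $h\circ\phi=h+\tau$, where $\tau$ is a constant with $\Re\tau=1$.
\end{proposition}

\begin{proof}
Since $u\circ\phi=u+1$, the function $u$ is nonconstant. So it is the Poisson integral of a nonzero singular measure $\mu$. It has radial limit $0$ almost everywhere with respect to Lebesgue measure, and radial limit $\infty$ almost everywhere with respect to $\mu$ \cite[Chapters 7 and 11]{Ru}.

Suppose the support of $\mu$ contains two points. Choose two radii on which $u$ is bounded and whose endpoints separate these points on $\partial\U$. The radii cut $\U$ into two open sectors, and $u$ is unbounded in each. Let $n$ be an integer exceeding the supremum of $u$ on the two radii. By Lemma~\ref{LLevel}, the connected set $\phi^{[n]}(\U)$ misses the radii and meets both sectors, which is impossible.

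Thus $\mu$ is a point mass, at $\zeta$ say, and $u=\Re h$ where $h$ is a positive multiple of $(\zeta+z)/(\zeta-z)$. The analytic function $h\circ\phi-h$ has real part $1$, so it is constant.
\end{proof}

It remains to identify the weight and the space.

\begin{theorem}\label{TBdy}
Let $W$ be nondegenerate, and suppose $\phi$ is not an automorphism and has no fixed point in $\U$. Then $W$ is similar to a normal operator on $\cH$ if and only if there are a linear fractional map $h$ of $\U$ onto $\Pi$, a zero-free analytic function $g$, and constants $c\ne0$ and $\tau\in\Pi$ such that
\[
h\circ\phi=h+\tau,\qquad\psi=c\,\frac{g}{g\circ\phi},
\]
and such that, with $\theta_s=h^{-1}\circ(h+is)$, the operators
\begin{equation}\label{ERs}
R_sf=\frac{g}{g\circ\theta_s}\,f\circ\theta_s\qquad(s\in\R)
\end{equation}
are uniformly bounded on $\cH$. In that case the spectrum of $W$ is the spiral or segment $\{0\}\cup\{\lambda_0e^{-\tau x}:x\ge0\}$, for some $\lambda_0\ne0$.
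\end{theorem}

\begin{proof}
In both directions we use $w=h(z)$ as the variable. Then $\cH$ is a space of functions on $\Pi$, $\phi(w)=w+\tau$, and $R_s(gF)=g\,F(\cdot+is)$.

Suppose the conditions hold. The group $(R_s)$ is bounded and pointwise continuous, hence weakly continuous. By the theorems of Sz.-Nagy and Stone, there is an equivalent inner product for which $R_s=e^{-isB}$ with $B$ selfadjoint. Let $f=gF$ lie in the spectral subspace of $B$ for a bounded interval. For fixed $w$, the function $\zeta\mapsto(e^{-\zeta B}f)(w)$ is entire. It equals $g(w)F(w+\zeta)$ for imaginary $\zeta$, and therefore whenever $\Re\zeta>-\Re w$. Taking $\zeta=\tau$ gives $Wf=ce^{-\tau B}f$. These spectral subspaces have dense union, so
\begin{equation}\label{EFun}
W=ce^{-\tau B},
\end{equation}
and $W$ is normal for the new inner product.

Conversely, assume $W$ is normal with $\|W\|=1$, and take $h$ and $\tau$ from Proposition~\ref{PLFT}. For $a\ge0$ let $X_a$ be multiplication by $e^{-aw}$. Then $WX_a=X_a(e^{-a\tau}W)$. By the Fuglede-Putnam theorem, $W^*X_a=X_a(e^{-a\bar\tau}W^*)$, and so $W^*WX_a=X_a(e^{-2a}W^*W)$. The selfadjoint operator $B=-\log|W|$ therefore satisfies
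\begin{equation}\label{EWeyl}
\Phi(B)X_a=X_a\Phi(B+a)
\end{equation}
for every bounded Borel function $\Phi$. In particular, the unitary operators $G_s=e^{-isB}$ satisfy $G_sX_a=e^{-ias}X_aG_s$.

Fix $w_0\in\Pi$ and $s\in\R$, and let $x=G_s^*K_{w_0}$. The last identity gives
\[
X_a^*x=\overline{e^{-a(w_0+is)}}\,x\qquad(a\ge0).
\]
Multiplication by $1/(w+1)$ is the weak integral $\int_0^\infty e^{-a}X_a\,da$. So $x$ is an eigenvector of its adjoint, with eigenvalue $\overline{1/(w_0+is+1)}$. Since $1-2/(w+1)$ maps $\Pi$ conformally onto $\U$, \eqref{EKer} shows that $x$ is a multiple of $K_{w_0+is}$. Thus there are scalars $m_s(w)$ with
\[
(G_sf)(w)=m_s(w)f(w+is)\qquad(f\in\cH).
\]

The domain of $B$ is dense, so near any given point some $f$ in that domain has no zeros. For such $f$ we have $m_s(w)=(G_sf)(w)/f(w+is)$ when $s$ is small. Hence $m_s(w)$ is differentiable at $s=0$, and its derivative is an analytic function on $\Pi$, which we denote by $-ib(w)$. Differentiating at $s=0$ now gives $Bf=bf-f'$ for every $f$ in the domain of $B$.

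Choose a zero-free $g$ with $g'=bg$, so that $B(gF)=-gF'$. For $f$ in the domain of $B$, write $G_sf=gF_s$. Then $\partial_sF_s=iF_s'$, so $F_s(w-is)$ does not depend on $s$. This says that $G_sf=R_sf$. By density, $R_s=G_s$ on $\cH$, and $(R_s)$ is uniformly bounded.

Put $\tilde\psi=\psi\,(g\circ\phi)/g$, so that $W(gF)=g\tilde\psi\,F(\cdot+\tau)$. Since $W$ commutes with each $G_s$, we get $\tilde\psi(w+is)=\tilde\psi(w)$. So $\tilde\psi$ is a nonzero constant $c$, as required.

For the spectrum, note that $B\ge0$ and that $0$ is in the spectrum of $B$. Each $X_a$ is injective, so \eqref{EWeyl} shows that the spectrum of $B$ is invariant under translation to the right. It is therefore $[0,\infty)$, and \eqref{EFun} gives the spectrum of $W$.
\end{proof}

Axiom (A2) cannot be weakened to the boundedness of $M_z$. Let $\Omega$ be a square centered at $0$ containing the closed disc, and let $h$ map $\Omega$ conformally onto $\U$ with $h(0)=0$. Give $\{(F\circ h)|_\U:F\in H^2(\U)\}$ the norm of $H^2(\U)$. This space satisfies (A1) and (A3), and $M_z$ is bounded on it. For small $\delta\ne0$, the selfmap $\phi=h^{-1}\circ(\delta h)$ of $\U$ induces a diagonal composition operator. Yet $\phi$ is not linear fractional, because its Koenigs function $h$ is not.

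\section{The Hardy and Bergman spaces}\label{SHB}

Let $\cL$ be the set of inducing maps found above. It consists of the automorphisms, the maps $\alpha_p\circ(\delta\alpha_p)$ with $0<|\delta|<1$, and the parabolic linear fractional selfmaps of $\U$. Fix $\gamma\ge1$. For $\phi\in\cL$ define a bounded operator on $H_\gamma$ by
\[
V_\phi f=(\phi')^{\gamma/2}f\circ\phi ,
\]
using any branch of the power. When $\phi$ is an automorphism, $V_\phi$ is unitary (see \cite[Theorem 6]{BN} and \cite[Proposition 3.1]{Le}).

In fact $V_\phi$ is normal for every $\phi\in\cL$, as was shown for $\gamma=1$ in \cite{BN}. If $\phi=\alpha_p\circ(\delta\alpha_p)$, then $V_{\alpha_p}$ conjugates $V_\phi$ to a multiple of the diagonal operator $C_{\delta z}$. If $\phi$ is a parabolic nonautomorphism, take $g=(h')^{\gamma/2}$ in Theorem~\ref{TBdy}. Then $R_s$ is a unimodular multiple of $V_{\theta_s}$, so \eqref{EFun} holds with no change of inner product. In particular, every map in $\cL$ does occur.

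\begin{theorem}\label{THB}
For a nondegenerate $W=W_{\psi,\phi}$ on $H_\gamma$, the following are equivalent.
\begin{itemize}
\item[(a)] $W$ is similar to a normal operator.
\item[(b)] $\phi\in\cL$, and there are $c,C>0$ such that
\[
C^{-1}c^n\le\frac{|\psi_n(z)|}{|(\phi^{[n]})'(z)|^{\gamma/2}}\le Cc^n\qquad(z\in\U,\ n\ge1).
\]
\item[(c)] $\phi\in\cL$, and $W=\lambda M_gV_\phi M_g^{-1}$ for some $\lambda\ne0$ and some $g$ with $g,1/g\in H^\infty(\U)$.
\end{itemize}
\end{theorem}

\begin{proof}
We have just seen that (c) implies (a). Denote the quotient in (b) by $q_n$.

Assume (b). The functions $L_n=\log q_n-n\log c$ are harmonic and uniformly bounded, and $L_{n+1}=L_1+L_n\circ\phi$. We use the standard averaging argument for bounded cocycles. A subsequence of the means $N^{-1}\sum_{n=1}^NL_n$ converges locally uniformly to a bounded harmonic function $y$, and $y=L_1+y\circ\phi$. Let $g$ be analytic with $\log|g|=y$. Then $\psi$ is a constant multiple of $(\phi')^{\gamma/2}g/(g\circ\phi)$, which is (c).

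Assume (a). By Theorems~\ref{TAut}, \ref{TInt} and \ref{TBdy}, $\phi\in\cL$. If $\phi$ is an automorphism, then $W^nV_\phi^{-n}$ is multiplication by a function of modulus $q_n$. Hence $\sup q_n\le\|W^n\|$ and $\sup(1/q_n)\le\|W^{-n}\|$, and (b) follows from Theorem~\ref{TAut}.

If $\phi$ is parabolic and not an automorphism, take $h$, $g$ and $\theta_s$ from Theorem~\ref{TBdy}. If $\phi=\alpha_p\circ(\delta\alpha_p)$ with $|\delta|<1$, take $g$ from Theorem~\ref{TInt}, and put $h=\alpha_p$ and $\theta_s=\alpha_p\circ(e^{is}\alpha_p)$. In both cases $\psi$ is a constant multiple of $g/(g\circ\phi)$, and the operators \eqref{ERs} are uniformly bounded. In the second case this is because they multiply the $n$-th vector of a Riesz basis by $e^{ins}$.

Write $g=g_1(h')^{\gamma/2}$ and $y=\log|g_1|$. Since $|h'\circ\theta_s|\,|\theta_s'|=|h'|$, the operator $R_sV_{\theta_s}^{-1}$ is multiplication by a function of modulus $\exp(y-y\circ\theta_s)$. So $y-y\circ\theta_s\le C_1$ for all $s$. Using $-s$ as well, $|y-y\circ\theta_s|\le C_1$.

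A subsequence of the means $(2N)^{-1}\int_{-N}^Ny\circ\theta_s\,ds$ therefore converges locally uniformly to a harmonic function $y_0$, with $|y-y_0|\le C_1$ and $y_0\circ\theta_s=y_0$ for all $s$. Such a function is an affine function of $\Re h$ in the parabolic case, and is constant in the other case. Either way, $y_0-y_0\circ\phi$ is constant. Also $|(h\circ\phi^{[n]})'|/|h'|$ equals $1$ or $|\delta|^n$. Hence there are real constants $k$ and $k'$ with
\[
\log q_n=nk+y-y\circ\phi^{[n]}=nk'+O(1),
\]
uniformly in $z$ and $n$. This is (b).
\end{proof}

\begin{corollary}
The composition operator $C_\phi$ on $H_\gamma$ is similar to a normal operator if and only if $\phi=\alpha_p\circ(\delta\alpha_p)$ for some $p\in\U$ and $|\delta|\le1$.
\end{corollary}

\begin{proof}
For such $\phi$ we have $C_\phi=C_{\alpha_p}C_{\delta z}C_{\alpha_p}^{-1}$. Conversely, suppose $C_\phi$ is similar to a normal operator. Constant maps have the stated form with $\delta=0$, so let $\phi$ be nonconstant. By Theorem~\ref{THB}, $\phi\in\cL$, and the ratio of any two values of $|(\phi^{[n]})'|$ on the closed disc is bounded independently of $n$.

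If $\phi$ had no fixed point in $\U$, it would be parabolic or a hyperbolic automorphism. In the first case $(\phi^{[n]})'(\omega)=1$ while $(\phi^{[n]})'(0)\to0$. In the second, the derivatives at the two fixed points are $\phi'(\omega)^n$ and $\phi'(\omega)^{-n}$, with $\phi'(\omega)<1$. Both are excluded, and the remaining members of $\cL$ have the stated form.
\end{proof}

\section{Quasinormal weighted composition operators on $H^2(\U)$}

Fatehi, Haji Shaabani and Thompson \cite{FST} showed that quasinormality implies normality when $\phi$ is a linear fractional nonautomorphism and $\psi$ is bounded and continuous at the Denjoy-Wolff point. They asked what happens for automorphisms and for general inducing maps. Isometries such as $C_{z^2}$ are quasinormal without being normal. On $H^2(\U)$, Lemma~\ref{LSub} and Beurling's theorem show that their multiples are the only exceptions.

\begin{theorem}\label{TQ}
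Let $W=W_{\psi,\phi}$ be quasinormal on $H^2(\U)$. If $\phi$ is inner, then $W$ is a constant multiple of an isometry. Otherwise $W$ is normal.
\end{theorem}

\begin{proof}
A quasinormal operator of rank at most one is normal, and the zero operator satisfies both conclusions. So we may assume $W$ is nondegenerate.

Let $\rho$ be the least point of the spectrum of $|W|$, and put $Q_r=I-E([0,r])$. For $r<\rho$ we have $Q_r=I$. For $r>\rho$, Lemma~\ref{LSub} and Beurling's theorem give $\ker Q_r=\Theta_rH^2(\U)$ with $\Theta_r$ inner, and $\Theta_{r'}$ divides $\Theta_r$ when $r\le r'$. The zeros of all the $\Theta_r$ thus form a countable set.

Conjugating $W$ by a unitary operator $V_\theta$, with $\theta$ an automorphism, replaces $\Theta_r$ by $\Theta_r\circ\theta$ and does not affect whether the inducing map is inner. So we may assume $\Theta_r(0)\ne0$ for all $r>\rho$. Put
\[
y_r=\frac{\Theta_r-\Theta_r(0)}{z},
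\]
which lies in $\ran Q_r$.

The functions $z^k\Theta_r$, $k\ge0$, are an orthonormal basis of $\ker Q_r$. Hence
\[
\|Q_rf\|^2-\|Q_r(zf)\|^2=|\langle zf,\Theta_r\rangle|^2=|\langle f,y_r\rangle|^2\qquad(r>\rho).
\]
By the spectral theorem, $\|Wf\|^2=\int_0^\infty2r\|Q_rf\|^2\,dr$. Since $W(zf)=\phi\,Wf$, subtraction yields
\begin{equation}\label{EDefect}
\frac1{2\pi}\int_0^{2\pi}\bigl(1-|\phi(e^{it})|^2\bigr)|(Wf)(e^{it})|^2\,dt=\int_\rho^\infty2r\,|\langle f,y_r\rangle|^2\,dr .
\end{equation}

If $\phi$ is inner, the left side vanishes. Taking $f=z^k$ for all $k$ shows that $y_r=0$, and so $Q_r=0$, for almost every $r>\rho$. Thus $|W|=\rho I$, and $W$ is a multiple of an isometry.

Suppose $\phi$ is not inner. Then the left side of \eqref{EDefect} is positive for every $f\neq0$, so the vectors $y_r$, $r>\rho$, have dense span. They are all orthogonal to $\ran E([0,\rho])$. Therefore $E([0,\rho])=0$, and $Q_r\to I$ strongly as $r$ decreases to $\rho$.

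For $\rho<r\le r'$, write $\Theta_r=\Theta_{r'}\Theta$, where $\Theta$ is inner and $\Theta(0)\ne0$. Then
\[
y_r=\Theta(0)\,y_{r'}+\Theta_{r'}\frac{\Theta-\Theta(0)}{z},\qquad\text{so}\qquad Q_{r'}y_r=\Theta(0)\,y_{r'} .
\]
Fix $r_0>\rho$. If $r\le r_0$, then $Q_{r_0}y_r$ is a multiple of $y_{r_0}$. If $r>r_0$, then $Q_{r_0}y_r=y_r$ is a multiple of $Q_ry_{r_0}$. The vectors $Q_{r_0}y_r$ span a dense subspace of $\ran Q_{r_0}$, so $y_{r_0}$ is a cyclic vector for the restriction of $|W|$ to $\ran Q_{r_0}$.

Because $W$ commutes with $|W|$, this subspace reduces $W$. An operator commuting with a cyclic selfadjoint operator is a function of it, so $W$ is normal on $\ran Q_{r_0}$. Letting $r_0$ decrease to $\rho$ shows that $W$ is normal.
\end{proof}

\begin{corollary}
The operator $C_\phi$ is quasinormal on $H^2(\U)$ if and only if either $\phi(z)=\delta z$ with $|\delta|\le1$, or $\phi$ is inner and $\phi(0)=0$.
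\end{corollary}

\begin{proof}
Since $C_\phi1=1$, Theorem~\ref{TQ} shows that $C_\phi$ is quasinormal exactly when it is normal or isometric. The normal composition operators are those induced by the maps $\delta z$ \cite[Theorem 8.2]{CM}. The isometric ones are those induced by inner functions vanishing at $0$ \cite{No}.
\end{proof}

The proof of Theorem~\ref{TQ} depends on Beurling's theorem, and we do not know whether the dichotomy ``normal or a multiple of an isometry'' holds on the Bergman spaces. The similarity problem on the Dirichlet-type spaces $H_\gamma$, $0<\gamma<1$, where (A2) fails, and in several variables is also not settled here.

\begin{thebibliography}{99}

\bibitem{Ba} F.~Bayart, Similarity to an isometry of a composition operator, {\it Proc.\ Amer.\ Math.\ Soc.}\ 131 (2003), 1789--1791.

\bibitem{BN} P.~S.~Bourdon and S.~K.~Narayan, Normal weighted composition operators on the Hardy space $H^2(\U)$, {\it J.\ Math.\ Anal.\ Appl.}\ 367 (2010), 278--286.

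\bibitem{CJK} C.~C.~Cowen, S.~Jung, and E.~Ko, Normal and cohyponormal weighted composition operators on $H^2$, {\it Oper.\ Theory Adv.\ Appl.}\ 240 (2014), 69--85.

\bibitem{CK} C.~C.~Cowen and E.~Ko, Hermitian weighted composition operators on $H^2$, {\it Trans.\ Amer.\ Math.\ Soc.}\ 362 (2010), 5771--5801.

\bibitem{CM} C.~C.~Cowen and B.~D.~MacCluer, {\em Composition Operators on Spaces of Analytic Functions}, CRC Press, 1995.

\bibitem{Du} P.~L.~Duren, {\em Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{FS} M.~Fatehi and M.~Haji Shaabani, Normal, cohyponormal and normaloid weighted composition operators on the Hardy and weighted Bergman spaces, arXiv:1509.08632.

\bibitem{FST} M.~Fatehi, M.~Haji Shaabani, and D.~Thompson, Quasinormal and hyponormal weighted composition operators on $H^2$ and $A^2_\alpha$ with linear fractional compositional symbol, arXiv:1602.04218.

\bibitem{GM} J.~B.~Garnett and D.~E.~Marshall, {\em Harmonic Measure}, Cambridge University Press, 2005.

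\bibitem{Ja} N.~Jaoua, Similarity to a contraction and hypercontractivity of composition operators, {\it Proc.\ Amer.\ Math.\ Soc.}\ 129 (2001), 2085--2092.

\bibitem{Le} T.~Le, Self-adjoint, unitary, and normal weighted composition operators in several variables, {\it J.\ Math.\ Anal.\ Appl.}\ 395 (2012), 596--607.

\bibitem{No} E.~A.~Nordgren, Composition operators, {\it Canad.\ J.\ Math.}\ 20 (1968), 442--449.

\bibitem{Ri} S.~Richter, Invariant subspaces in Banach spaces of analytic functions, {\it Trans.\ Amer.\ Math.\ Soc.}\ 304 (1987), 585--616.

\bibitem{Ru} W.~Rudin, {\em Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{SN} B.~Sz.-Nagy, On uniformly bounded linear transformations in Hilbert space, {\it Acta Sci.\ Math.\ (Szeged)} 11 (1947), 152--157.

\end{thebibliography}

\end{document}
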